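\documentclass[12pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\title{Cuts, Sectors and the Growth of Fishnet Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Zamolodchikov's 1980 formula for the exponential growth of square fishnet Feynman integrals on a torus, in every dimension $D\geq2$, for every anisotropy and with no condition on the aspect ratio. In particular the $\phi^4$ period of the $m\times n$ toroidal grid is $(\Gamma(1/4)^4/32\pi+o(1))^{mn}$. Earlier derivations assume the thermodynamic limit and its analytic properties. We obtain the limit by treating cuts and subgraph extraction in a common sector decomposition. The analytic properties then follow from the characters of a commutative algebra of row operators.
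\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A Feynman graph which is logarithmically divergent and has no subdivergences contributes a single positive number to the renormalization of its theory, its period. In $\phi^4$ theory these numbers are indexed by $4$-regular graphs, from which one vertex is deleted before integrating \cite{Census}. They are bounded by an exponential in the number of vertices \cite{FMRS}, and a good deal is known about them numerically \cite{Balduf,Borinsky}. Exact growth rates are much harder to come by. The standard example is the family of zigzags \cite{Zigzag}, which is one-dimensional in shape.

The basic two-dimensional family consists of the fishnets $C_m\square C_n$, the square grids with periodic boundary conditions. Let the dimension of spacetime be an integer $D=2\lambda\geq2$. Give horizontal edges the position space propagator $|x|^{-2a}$ and vertical edges the propagator $|x|^{-2(\lambda-a)}$, where $0<a<\lambda$. Write $\mathcal P_{m,n}(a)$ for the period, which is defined in \eqref{period}. Zamolodchikov \cite{Zam} predicted its growth. In our normalization his formula reads
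\begin{equation}\label{main}
\lim_{m,n\to\infty}\mathcal P_{m,n}(a)^{1/mn}=\frac{\Gamma(a)}{\Gamma(\lambda-a)}\,e^{h_*(a)},
\end{equation}
where
\begin{equation}\label{hstar}
h_*(u)=\int_0^\infty\left(\frac{4\sinh (ut)}{(1-e^{-t})(e^{\lambda t}+1)}-2ue^{-t}\right)\frac{dt}{t},\qquad |\re u|<\lambda .
\end{equation}
For $\phi^4$ theory, $D=4$ and $a=1$, the right hand side of \eqref{main} is
\[
\frac{\Gamma(1/4)^4}{32\pi}=1.7187\ldots
\]
This number fixes the critical coupling of the fishnet theory of G\"urdo\u gan and Kazakov \cite{GK,BZ}.

Zamolodchikov used the method of inversion relations \cite{Stroganov,Baxter}. One assumes that the limit exists, that it continues to a holomorphic function of $a$ without zeros in a vertical strip, and that an identity which holds locally in the lattice survives the limit and the continuation. This gives two functional equations, and one selects their minimal solution. The computation has been revisited in \cite{BKS,KS} and confirmed by a Bethe ansatz in \cite{BZ}. To our knowledge none of these arguments has been turned into a proof, and the existence of the limit has not been established either.

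The assumptions are not formalities. The positions range over a noncompact space, the propagators are singular, and no mass sets a scale. Moreover the answer is known to depend on the boundary. If the sides of a rectangular fishnet are tied to four external points then the integral is a determinant \cite{BD}. Basso, Dixon, Kosower, Krajenbrink and Zhong \cite{BDKKZ} found that its growth depends on the aspect ratio and differs from \eqref{main}.

Here we prove \eqref{main}, with $m$ and $n$ tending to infinity in any manner. This is Theorem~\ref{thm main}.

Part of our argument resembles an idea of Kreimer and Yeats \cite{KY}. They show that extracting subgraphs, which governs renormalization, is compatible with cutting and contracting edges once a spanning tree carries both operations, and they relate this to the sector decomposition of parametric integrals. We work at the level of integrands, and do not need their theorem on cointeracting bialgebras. We extract from a large fishnet a coarse grid, whose co-graph falls apart into cells. One sector decomposition then gives the power counting of the whole graph and of every piece cut from it. As a result a torus has the same free energy as a long open strip whose scale is held fixed along its two long sides.

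On an open strip the rows of the fishnet give bounded commuting operators. Each is a product of operators in one vertex, and these are Mellin multipliers with an explicit symbol which has no zeros. From this we deduce everything that the inversion method assumes, without diagonalizing the rows.

Several ingredients are due to others. The operator form of the star--triangle relation is Isaev's \cite{Isaev}. The exchange of rows is Baxter's argument \cite{BaxterZ}, in the open form used by Fomin and Kirillov \cite{FK}. Open rows and their eigenfunctions are studied in \cite{DKO,DFO}. The eigenvalues found there suggested Section~\ref{sec char}, but we do not rely on them or on completeness of the eigenfunctions. The power counting is that of \cite{FMRS,Hepp}, and the use of convexity follows the theory of random surfaces \cite{FS,Sheffield}.

\subsection*{Organization of the paper}
Section~\ref{sec graphs} introduces our graphs, their cuts and their sectors, and states the existence of the free energy. The proof of that statement is in Appendix~\ref{app cells}. Section~\ref{sec rows} turns rows into operators, using standard formulas collected in Appendix~\ref{app rules}. Section~\ref{sec char} continues the free energy analytically. Section~\ref{sec func} solves the functional equations and works out the $\phi^4$ example. We conclude in Section~\ref{sec concl}.

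\section{Graphs and their spanning trees}\label{sec graphs}

\subsection{Weighted graphs}
Let $\G$ be a connected graph with vertex set $V$, edge set $E$ and weights $a_e\geq0$. Some edges are \emph{pinned}. The others are \emph{free} and have positive weight. Each edge has a Schwinger parameter $e^{s_e}$, where $s_e=0$ if $e$ is pinned. Summing over spanning trees $T$, we set
\[
\Phi(s)=\sum_{T}\prod_{e\in T}e^{s_e},\qquad U(s)=\lambda\log\Phi(s)-\sum_e a_es_e,\qquad Z(\G)=\int e^{-U(s)}\prod_{e\text{ free}}ds_e .
\]
For a set $F$ of edges let $a(F)$ be its total weight, and put $\omega(F)=\lambda\operatorname{rank}(F)-a(F)$. For a vertex $v$ put
\[
a(v)=\sum_{e\ni v}a_e,\qquad \ell_v=\frac12\sum_{e\ni v}a_es_e,\qquad \osc_v=\max_{e\ni v}s_e-\min_{e\ni v}s_e .
\]

\subsection{Cuts and co-graphs}
For $S\subsetneq V$ let $\Phi_S$ be the spanning tree polynomial of the graph in which all vertices outside $S$ are identified. By the matrix-tree theorem it is the principal minor on $S$ of the weighted Laplacian. Define
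\[
U_S=\lambda\log\Phi_S-\sum_{v\in S}\ell_v,\qquad U_V=U .
\]
An edge which is cut when we separate $S$ from its complement thus keeps half of its weight. Each $U_S$ is a convex function of $s$.

\begin{lem}\label{lem cut}
Let $V$ be the disjoint union of $\Sigma,S_1,\ldots,S_k$, with no edges between different $S_i$, and let $v_*\in\Sigma$. Then
\[
\Phi\leq\prod_i\Phi_{S_i}\prod_{v\in\Sigma\setminus v_*}\sum_{e\ni v}e^{s_e}.
\]
If $\Sigma$ induces a connected subgraph then also
\[
\Phi\geq\prod_i\Phi_{S_i}\prod_{v\in\Sigma\setminus v_*}\min_{e\ni v}e^{s_e}.
\]
\end{lem}
\begin{proof}
The first statement is the Hadamard--Fischer inequality for the Laplacian with $v_*$ removed. For the second, fix a spanning tree of $\Sigma$ and assign to each $v\neq v_*$ its edge towards $v_*$. Together with any spanning tree of the co-graph it forms a spanning tree of $\G$. The polynomial of the co-graph is $\prod_i\Phi_{S_i}$.
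\end{proof}

\subsection{Sector decomposition}
Let $U_S^\tr$ be obtained from $U_S$ by keeping only the largest monomial of the tree polynomial. Then $U_S^\tr\leq U_S\leq U_S^\tr+\lambda|E|\log2$.

For a level $r\in\R$ let $E_r=\{e:s_e>r\}$, and let $a_r(v)$ be the weight of the edges of $E_r$ at $v$. Let $n_S(r)$ be the number of components of $(V,E_r)$ contained in $S$, reduced by one if $S=V$ and $r<0$. A maximal spanning tree meets every $E_r$ in a maximal forest. Hence
\begin{equation}\label{levels}
U_S^\tr=\int_{\R}g_S(r)\,dr,\qquad g_S(r)=\sum_{v\in S}d_v(r)-\lambda\,n_S(r),
\end{equation}
where $d_v(r)=\lambda-a_r(v)/2$ for $r>0$, and $d_v(r)=(a(v)-a_r(v))/2$ for $r<0$. The same chain of subgraphs $E_r$ serves for every $S$. This is the compatibility of cuts and subgraphs which we need.

\subsection{Tori and strips}
A \emph{torus} $\G_{m,n}$ is the graph $C_m\square C_n$ with horizontal weights $a$ and vertical weights $\lambda-a$, with one vertex deleted and one edge pinned. Here $\omega(E)=0$, so $U$ is invariant under a common shift of all $s_e$ and the choice of the pinned edge is immaterial. The period is
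\begin{equation}\label{period}
\mathcal P_{m,n}(a)=Z(\G_{m,n})\prod_{e\in E}\Gamma(a_e)^{-1}.
\end{equation}
For $D=4$ and $a=1$, inverting the Schwinger parameters turns this into the usual integral of the inverse square of the first Symanzik polynomial.

Our second family is built from rows. Its vertices are pairs $(i,\tau)$ with column $1\leq i\leq N$ and layer $0\leq\tau\leq M$, and one further vertex $x_0$. We read $(0,\tau)$ as $x_0$ for every $\tau$.

\begin{defn}
Let $|\delta|<u<\lambda/2$. A \emph{row} of type $T(u,\delta)$ between the layers $\tau$ and $\tau+1$ has, for each $1\leq i\leq N$,
\begin{itemize}
\item an edge of weight $\lambda-u+\delta$ from $(i,\tau)$ to $(i,\tau+1)$,
\item an edge of weight $u+\delta$ from $(i-1,\tau)$ to $(i,\tau+1)$.
\end{itemize}
A row of type $T'(u,\delta)$ is the same with the two layers interchanged.

Fix $\delta\geq0$. A \emph{strip} has an even number $M$ of rows, whose second arguments are $\delta,-\delta,\delta,\ldots$ starting from the bottom. In addition it has the two paths $x_0,(1,\tau),\ldots,(N,\tau)$ for $\tau=0$ and $\tau=M$, made of pinned edges of weight zero. If $\delta>0$ there is also a free edge of weight $2\delta$ parallel to each edge of the upper path.
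\end{defn}

We call $x_0$ and the vertices of column $N$ the \emph{side vertices}. Any other vertex has $a(v)=\lambda+2\delta<2\lambda$ if it lies on a pinned path, and $a(v)=2\lambda$ otherwise.

The rows form a piece of the square lattice, drawn diagonally. A \emph{block} is a run of rows in which one pair of rows is repeated. Within a block the weights form a \emph{checkerboard}: they are determined by the cyclic sequence $\mathbf a=(a_1,a_2,a_3,a_4)$ of weights around any vertex of one parity. Writing the lower row on the right, we read off
\begin{equation}\label{boards}
\begin{aligned}
T'(v,-\delta)T(u,\delta)&:\quad \mathbf a=(u+\delta,\ \lambda-u+\delta,\ \lambda-v-\delta,\ v-\delta),\\
T(v,-\delta)T(u,\delta)&:\quad \mathbf a=(u+\delta,\ \lambda-u+\delta,\ v-\delta,\ \lambda-v-\delta).
\end{aligned}
\end{equation}
A torus counts as a single block with $\mathbf a=(a,\lambda-a,a,\lambda-a)$.

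\subsection{The free energy}
For tori, $o(1)$ refers to $\min(m,n)\to\infty$. For strips it denotes a quantity with $\limsup_{M}\limsup_{N}|\cdot|=0$.

\begin{prop}\label{prop free}
There is a function $f$ of the checkerboard $\mathbf a$, invariant under rotation and reversal of $\mathbf a$, with the following property. Let $\G$ be a torus, or a strip with $Z(\G)<\infty$. Suppose it consists of a fixed number of blocks, with fixed rational weights $\mathbf a_j$ and fixed positive fractions $\theta_j$ of the rows. Then the $f(\mathbf a_j)$ are finite and
\[
\frac{\log Z(\G)}{|V|}=\sum_j\theta_jf(\mathbf a_j)+o(1).
\]
\end{prop}

The proof is in Appendix~\ref{app cells}. It uses only the present section.

\section{The algebra of rows}\label{sec rows}

\subsection{Generators}
On functions of $x_1,\ldots,x_N\in\R^D$, with $x_0=0$, define
\[
A_{2i-1}=|x_i-x_{i-1}|^2,\qquad A_{2i}=-\tfrac14\Delta_{x_i},\qquad R_j(u)=A_j^{-u}.
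\]
For $0<u<\lambda$ each $R_j(u)$ is a positive multiplication or a Riesz potential \eqref{riesz}. We let it act on measurable functions with values in $[0,\infty]$, so that Tonelli's theorem justifies all compositions. Generators with $|j-k|\neq1$ commute. For $u,v>0$ with $u+v<\lambda$ we have $R_j(u)R_j(v)=R_j(u+v)$, and the star--triangle relation \eqref{star} gives
\begin{equation}\label{YB}
R_j(u)R_{j+1}(u+v)R_j(v)=R_{j+1}(v)R_j(u+v)R_{j+1}(u).
\end{equation}
With $\epsilon_j=(-1)^{j-1}\delta$ we attach to the rows the operators
\[
T(u,\delta)=R_1(u+\epsilon_1)\cdots R_{2N}(u+\epsilon_{2N}),\qquad T'(u,\delta)=R_{2N}(u+\epsilon_{2N})\cdots R_1(u+\epsilon_1).
\]
They are transposes of each other.

Let $A=\prod_iA_{2i-1}$, $B=\prod_iA_{2i}$ and $\varphi_0=\exp(-\sum_iA_{2i-1})$. Let $\G$ be a strip whose rows have first arguments $u_1,\ldots,u_M$, and let $W$ be the product of its row operators. Introducing Schwinger parameters and integrating over the positions, as in Appendix~\ref{app rules}, gives
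\begin{equation}\label{matrixelement}
\langle A^{-2\delta}\varphi_0,W\varphi_0\rangle=C_\delta^N\,Z(\G)\prod_{\tau=1}^M\bigl(\Gamma(u_\tau+\delta)\Gamma(u_\tau-\delta)\bigr)^{-N},
\end{equation}
with $C_0=\pi^\lambda$, and $C_\delta=\pi^\lambda/\Gamma(2\delta)$ for $\delta>0$.

\subsection{Exchanging rows}
\begin{lem}\label{lem exchange}
For $|\delta|<u,v<\lambda/2$,
\begin{align*}
T(u,\delta)T(v,-\delta)&=T(v,\delta)T(u,-\delta),\\
T'(u,\delta)T'(v,-\delta)&=T'(v,\delta)T'(u,-\delta),\\
T(u,\delta)T'(v,-\delta)&=T'(v,\delta)T(u,-\delta).
\end{align*}
Hence the rows of a strip can be permuted, the signs of $\delta$ staying in place, without changing $Z$.
\end{lem}
\begin{proof}
For the first identity assume $u>v$. Its left hand side is
\[
R_1(v+\epsilon_1)\,R_1(u-v)\prod_{j=1}^{2N-1}\bigl[R_{j+1}(u+\epsilon_{j+1})R_j(v-\epsilon_j)\bigr]\,R_{2N}(v-\epsilon_{2N}).
\]
Since $\epsilon_{j+1}=-\epsilon_j$, relation \eqref{YB} moves $R_j(u-v)$ through the $j$th bracket. This exchanges $u$ and $v$ in the bracket and produces $R_{j+1}(u-v)$, which in the end merges with the last factor. The second identity follows by transposition.

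On the left of the third identity the two middle factors merge to $R_{2N}(u+v)$. For $j=2N-1,\ldots,1$ use
\[
R_j(u+\epsilon_j)R_{j+1}(u+v)R_j(v-\epsilon_j)=R_{j+1}(v+\epsilon_{j+1})R_j(u+v)R_{j+1}(u-\epsilon_{j+1})
\]
and move the outer factors past those of index less than $j$. Finally split $R_1(u+v)$ as $R_1(v+\epsilon_1)R_1(u-\epsilon_1)$.
\end{proof}

\subsection{Bounded operators}
Let $\Omega=\{0<\re u<\lambda/2\}$ and $\mathcal H=L^2(\R^{DN})$, and fix $0\leq\delta<\lambda/2$. Appendix~\ref{app rules} defines bounded operators $\mathsf m(u)$ for $u\in\Omega$, and a unitary $\mathsf c$, all on $L^2(\R^D)$. A subscript $i$ means that they act in the variable $x_i$, with origin at $x_{i-1}$. Set
\[
S(u)=(\mathsf m(u)\mathsf c)_1\cdots(\mathsf m(u)\mathsf c)_N,\qquad G(u)=S(\bar u)^*S(u),\qquad \varphi=A^{-\delta}\varphi_0\in\mathcal H .
\]
Then $G$ is holomorphic on $\Omega$ and $G(u)^*=G(\bar u)$. By \eqref{qbound}, for each $x_1<\lambda/2$ there is $C_1$ independent of $N$ with
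\begin{equation}\label{Gbound}
\|G(u)\|\leq e^{C_1N\re u},\qquad 0<\re u\leq x_1 .
\end{equation}

\begin{lem}\label{lem G}
For real $u\in(\delta,\lambda/2)$ we have $G(u)=A^{-\delta}T'(u,-\delta)T(u,\delta)A^{\delta}$ on nonnegative functions in $\mathcal H$. All $G(u)$, $u\in\Omega$, commute.
\end{lem}
\begin{proof}
By \eqref{block} the $i$th factor of $S(u)$ is $A_{2i}^{-\delta}R_{2i-1}(u+\delta)R_{2i}(u-\delta)A_{2i-1}^{\delta}$. Now $A_{2i}$ commutes with all earlier factors and $A_{2i-1}$ with all later ones. So $S(u)=B^{-\delta}T(u,\delta)A^\delta$. Applying \eqref{YB} once for each $i$ gives $T'(u,\delta)B^{-2\delta}=A^{-2\delta}T'(u,-\delta)$, and the formula follows. By Lemma~\ref{lem exchange} the $G(u)$ commute for $u\in(\delta,\lambda/2)$, and by analyticity they commute on $\Omega$.
\end{proof}

So $\langle\varphi,G(u_1)\cdots G(u_k)\varphi\rangle$ is the left hand side of \eqref{matrixelement} for the strip made of the pairs of rows $T'(u_j,-\delta)T(u_j,\delta)$. In particular $Z$ is finite for this strip and for all its permutations, and Proposition~\ref{prop free} applies to them.

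\subsection{Relations for the free energy}
For rational $u\in(0,\lambda/2)$ define
\[
k(u)=k(\lambda-u)=f(u,\lambda-u,\lambda-u,u).
\]
For rational $u\in(0,\lambda)$ other than $\lambda/2$ put $h(u)=k(u)-2\log\Gamma(u)$.

\begin{cor}\label{cor rel}
Let all parameters be rational.
\begin{enumerate}
\item For $a\neq\lambda/2$ we have $f(a,\lambda-a,a,\lambda-a)=k(a)$.
\item Let $u_1,\ldots,u_p\in(\delta,\lambda/2)$ with $u_j+\delta\neq\lambda/2$, and let $n_j$ be positive integers. With $H_\delta(u)=h(u+\delta)+h(u-\delta)$,
\[
\frac1{NM}\log\Bigl\langle\varphi,\prod_jG(u_j)^{Mn_j}\varphi\Bigr\rangle=\sum_jn_jH_\delta(u_j)+o(1).
\]
\end{enumerate}
\end{cor}
\begin{proof}
First take $\delta=0$ and omit it from the notation. The rows of $G(u)^MG(v)^M$ can be reordered as $(T'(u)T'(v))^M(T(v)T(u))^M$, and also as $(T'(u)T(v))^M(T'(v)T(u))^M$. In both cases the two blocks are mirror images. Proposition~\ref{prop free} and \eqref{boards} give
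\begin{equation}\label{additive}
f(u,\lambda-u,v,\lambda-v)=f(u,\lambda-u,\lambda-v,v)=\tfrac12\bigl(k(u)+k(v)\bigr)
\end{equation}
for $u,v<\lambda/2$. Taking $v=u$ proves (1).

For general $\delta$ write $\alpha=u+\delta$ and $\beta=u-\delta$. In $G(u)^{2M}$ move all primed rows to the left. The two resulting blocks are again mirror images, so
\[
f(\alpha,\lambda-\beta,\lambda-\alpha,\beta)=f(\alpha,\lambda-\beta,\beta,\lambda-\alpha)=f(\beta,\lambda-\beta,\alpha,\lambda-\alpha).
\]
By \eqref{additive}, with $v=\alpha$ or $v=\lambda-\alpha$, this is $(k(\alpha)+k(\beta))/2$. Now (2) follows from \eqref{matrixelement} and Proposition~\ref{prop free}, as each factor $G$ contributes $2N$ vertices.
\end{proof}

The purpose of $\delta$ is that $u+\delta$ can pass $\lambda/2$ while $u$ stays in the range where the operators are bounded.

\section{Characters}\label{sec char}
The $G(u)$ generate a commutative unital $C^*$-algebra. When $\delta=0$ we adjoin the unitaries $G(it)$, $t\in\R$, which are the strong limits of $G(x+it)$ as $x\downarrow0$. Each character $\chi$ gives a holomorphic function $\Lambda_\chi(u)=\chi(G(u))$ on $\Omega$, nonnegative for real $u$. The vector $\varphi$ defines a finite measure $\mu$ on the characters, and the cyclic subspace of $\varphi$ is $L^2(\mu)$, with $\varphi$ corresponding to $1$.

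\subsection{Absence of zeros}
\begin{lem}\label{lem zeros}
For $\mu$-almost every $\chi$ the function $\Lambda_\chi$ has no zeros in $\Omega$.
\end{lem}
\begin{proof}
Fix a closed disc $K\subset\Omega$. Let $\mathcal O$ be the space of continuous functions $K\to\mathcal H$ which are holomorphic inside, with the supremum norm. Polynomials are dense in $\mathcal O$.

Multiplication by $\mathsf m(u)_i$ is bounded on $\mathcal O$, and it has dense range. Indeed, let $\Pi_n$ be the projection onto the Mellin modes with $|\zeta|\leq n$. The symbol \eqref{symbol} has no zeros, so $\mathsf m(u)^{-1}\Pi_n$ is bounded and holomorphic near $K$. Thus $\Pi_nF$ is in the range for each $F\in\mathcal O$, and $\Pi_nF\to F$ uniformly because $F(K)$ is compact. The same holds for the other factors of $G(u)$. A product of bounded maps with dense range has dense range. Hence there are polynomials $F_n$ with $G(u)F_n(u)\to\varphi$ uniformly on $K$.

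Projecting onto the cyclic subspace we obtain
\[
\int\!\!\int_K|\Lambda_\chi(u)F_n(u,\chi)-1|^2\,d^2u\,d\mu(\chi)\to0 .
\]
Along a subsequence the inner integral tends to zero for almost every $\chi$. For such $\chi$ the holomorphic functions $\Lambda_\chi F_n(\cdot,\chi)$ tend to $1$ at every interior point of $K$, so $\Lambda_\chi$ has no zero there. The interiors of countably many discs cover $\Omega$.
\end{proof}

\subsection{The imaginary axis}
In this subsection $\delta=0$. We take $x_1=7\lambda/16$ in \eqref{Gbound}.

\begin{lem}\label{lem axis}
For $\mu$-almost every $\chi$ the function
\[
p(u)=C_1\re u-N^{-1}\log|\Lambda_\chi(u)|
\]
satisfies
\[
0\leq p(x+it)\leq Cx\bigl(p(\lambda/4)+1+|t|\bigr),\qquad 0<x\leq3\lambda/8,
\]
where $C$ depends only on $\lambda$.
\end{lem}
\begin{proof}
Let $b=R_j(x)R_{j'}(x)$ with $|j-j'|=1$. This is a copy of $\mathsf m(x)$ or of its adjoint. We claim that for every $l$, and $x(1+|t|)\leq\lambda/4$,
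\begin{equation}\label{commutator}
\|R_l(it)\,b\,R_l(-it)-b\|\leq Cx(1+|t|).
\end{equation}
For $l\in\{j,j'\}$ this is \eqref{shift}. Next let $l$ be the other neighbour of $j'$. The Fourier transform in the differences $x_i-x_{i-1}$, followed by a rescaling and a relabelling, exchanges each $A_k$ with $A_{2N+1-k}$. So we may assume that $j'$ is even. By \eqref{shift} for the pair $(A_l,A_{j'})$ we have $R_l(it)R_{j'}(x)R_l(-it)=R_{j'}(x)\rho$ with $\|\rho-1\|\leq Cx(1+|t|)$. As $R_l$ commutes with $R_j$, the conjugate of $b$ is $b\rho$, which gives \eqref{commutator}. If $l$ is the other neighbour of $j$ we take adjoints. All remaining $R_l$ commute with $b$.

The operator $G(x+it)$ is a product of $2N$ such operators $b$, each of norm at most $e^{Cx}$, and of $4N$ unitaries $R_l(it)$. Moving the unitaries to the left gives $G(it)G(x)$, and takes $O(N)$ transpositions of factors which do not commute. Since $|\chi(G(it))|=1$, every character satisfies
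\begin{equation}\label{near}
\bigl||\Lambda_\chi(x+it)|-\Lambda_\chi(x)\bigr|\leq CNx(1+|t|)\qquad\text{if }Nx(1+|t|)\leq\lambda/4 .
\end{equation}

As $G(x)\varphi\to\varphi$ for $x\downarrow0$, there is a sequence $\xi_n\downarrow0$ with $\Lambda_\chi(\xi_n)\to1$ almost everywhere. Take such a $\chi$ for which Lemma~\ref{lem zeros} also holds. Then $p$ is nonnegative and harmonic on $0<\re u<x_1$. By \eqref{near}, $p(\xi_n+it)\to0$ locally uniformly in $t$. So the measure in the Poisson representation of $p$ has no mass on the imaginary axis. Therefore $p$ vanishes there and extends across by reflection.

Dividing \eqref{near} by $x=\xi_n$ and taking the limit gives
\[
\partial_xp(it)\leq\partial_xp(0)+C(1+|t|).
\]
By the boundary Harnack inequality, $p(x+it)$ and $x\,\partial_xp(it)$ are comparable for $0<x\leq3\lambda/8$, with constants depending only on $\lambda$. This proves the lemma.
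\end{proof}

\subsection{Continuing the free energy}
\begin{prop}\label{prop analytic}
Let $\delta\in[0,\lambda/2)$ be rational. The function $H_\delta$ of Corollary~\ref{cor rel} extends holomorphically to $\Omega$, and its real part is bounded above on $0<\re u\leq3\lambda/8$. For $H_0=2h$ we have
\begin{equation}\label{hbound}
|\re h(x+it)|\leq Cx(1+|t|),\qquad 0<x\leq3\lambda/8 .
\end{equation}
\end{prop}
\begin{proof}
Take $u_1,\ldots,u_p$ as in Corollary~\ref{cor rel}, and $\varepsilon>0$. Let $\tilde\mu$ be the probability measure proportional to $\prod_j\Lambda_\chi(u_j)^{2M}d\mu$. Apply the corollary with all $n_j=2$, and then with one $n_j$ changed to $1$ or $3$. This gives
\[
\int\Lambda_\chi(u_j)^{\pm M}d\tilde\mu=\exp\bigl(NM(\pm H_\delta(u_j)+o(1))\bigr).
\]
Choose $M$ and then $N$ large. By Markov's inequality, a set of characters of positive measure satisfies
\[
|N^{-1}\log\Lambda_\chi(u_j)-H_\delta(u_j)|\leq\varepsilon,\qquad j=1,\ldots,p .
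\]
Pick one of them outside the null sets of Lemmas~\ref{lem zeros} and \ref{lem axis}.

Now let the $u_j$ exhaust the admissible rationals and let $\varepsilon\to0$. We get a sequence of harmonic functions $N^{-1}\log|\Lambda_\chi|$ on $\Omega$. They are locally uniformly bounded above by \eqref{Gbound}, and they converge at $u_1$. By Harnack's inequality a subsequence converges locally uniformly. The limit is harmonic, invariant under complex conjugation, and equal to $H_\delta$ at the admissible rationals. So it is the real part of a holomorphic extension of $H_\delta$. The bounds \eqref{Gbound} and Lemma~\ref{lem axis} pass to the limit.
\end{proof}

\section{The functional equations}\label{sec func}

\subsection{Crossing and inversion}
\begin{lem}\label{lem crossing}
The function $h$ extends holomorphically to $0<\re u<\lambda$ and satisfies
\begin{equation}\label{crossing}
h(u)-h(\lambda-u)=2\log\Gamma(\lambda-u)-2\log\Gamma(u).
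\end{equation}
Moreover $\re h(x+it)\leq C(1+|t|)$ for $0<x\leq\lambda/2$.
\end{lem}
\begin{proof}
Equation \eqref{crossing} holds on the rationals by the definition of $k$. Proposition~\ref{prop analytic} with $\delta=0$ extends $h$ to $\Omega$, and then \eqref{crossing} extends it to $\lambda-\Omega$. The function
\[
H_{\lambda/8}(u-\lambda/8)-h(u-\lambda/4)
\]
is holomorphic on $\lambda/4<\re u<5\lambda/8$. It equals $h$ at the rationals of this strip on both sides of $\lambda/2$, so it joins the two extensions. The upper bound follows from \eqref{hbound} for $x\leq3\lambda/8$, and from this expression and Proposition~\ref{prop analytic} for $3\lambda/8\leq x\leq\lambda/2$.
\end{proof}

By \eqref{hbound} the real part of $h$ vanishes on the imaginary axis, so $h$ continues across it as an odd function. This is the inversion relation.

\begin{prop}\label{prop unique}
We have $h=h_*$.
\end{prop}
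\begin{proof}
The function $h_*$ of \eqref{hstar} is odd, and real on the real axis. It satisfies \eqref{crossing} by Malmst\'en's formula \eqref{malmsten} and the identity
\[
\frac{2\sinh(ut)-2\sinh((\lambda-u)t)}{e^{\lambda t}+1}=e^{-(\lambda-u)t}-e^{-ut}.
\]
Splitting the integral at $t=1$ shows that $|h_*(u)|\leq C(1+|u|)^3$ for $0\leq\re u\leq\lambda/2$.

Let $w(x,t)=\re(h-h_*)(x+it)$. This function is harmonic on $0<x<\lambda$, even in $t$ and invariant under $x\mapsto\lambda-x$. It vanishes on both boundary lines, and $w\leq C(1+|t|)^3$ by Lemma~\ref{lem crossing}. Its Fourier coefficients
\[
w_j(t)=\int_0^\lambda w(x,t)\sin(j\pi x/\lambda)\,dx
\]
are even solutions of $w_j''=(j\pi/\lambda)^2w_j$, so $w_j(t)=w_j(0)\cosh(j\pi t/\lambda)$. The upper bound on $w$, together with $|\sin j\theta|\leq j\sin\theta$ on $[0,\pi]$, gives
\[
|w_j(t)|\leq j\bigl(C(1+|t|)^3+|w_1(t)|\bigr).
\]
Hence $w_j=0$ for $j\geq2$, and $w$ is a multiple of $\sin(\pi x/\lambda)\cosh(\pi t/\lambda)$. But $|w(\lambda/4,t)|$ grows at most polynomially by \eqref{hbound}. So $w=0$.
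\end{proof}

\begin{rem}
The two functional equations determine $h$ only up to combinations of the functions $\sin(j\pi u/\lambda)$ with $j$ odd. Even an upper bound on $\re h$ leaves room for a negative multiple of the first of these. It is the commutator estimate \eqref{commutator} which forces the minimal solution.
\end{rem}

\subsection{Periods}
\begin{thm}\label{thm main}
For every integer $D=2\lambda\geq2$ and every $0<a<\lambda$,
\[
\lim_{\min(m,n)\to\infty}\mathcal P_{m,n}(a)^{1/mn}=\frac{\Gamma(a)}{\Gamma(\lambda-a)}\,e^{h_*(a)} .
\]
\end{thm}
\begin{proof}
For rational $a\neq\lambda/2$, Proposition~\ref{prop free}, Corollary~\ref{cor rel} and Proposition~\ref{prop unique} give
\[
\frac{\log Z(\G_{m,n})}{mn}\to h_*(a)+2\log\Gamma(a).
\]
The left hand side is convex in $a$ by H\"older's inequality, and the right hand side is continuous. So the convergence holds for all $a\in(0,\lambda)$. There are $mn-2$ edges of each weight, and \eqref{period} gives the result.
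\end{proof}

\subsection{Example}
\begin{ex}
Take $\phi^4$ theory, so $\lambda=2$ and $a=1$. Then
\[
h_*(1)=2\int_0^\infty\left(\frac{e^{-t}+e^{-2t}-e^{-3t}-e^{-4t}}{1-e^{-4t}}-e^{-t}\right)\frac{dt}t .
\]
If the last term $e^{-t}$ is replaced by $e^{-4t}$, the integral increases by $\log4$ and by \eqref{malmsten} becomes $\log\bigl(\Gamma(1/4)\Gamma(1/2)/\Gamma(3/4)\bigr)$. Hence
\[
\lim\mathcal P_{m,n}(1)^{1/mn}=\left(\frac{\Gamma(1/4)\Gamma(1/2)}{4\,\Gamma(3/4)}\right)^2=\frac{\Gamma(1/4)^4}{32\pi}.
\]
\end{ex}

\section{Conclusions}\label{sec concl}
\subsection{Cuts and boundary conditions}
Toroidal fishnets grow at Zamolodchikov's rate whatever their aspect ratio. Cutting the graph open does not change the rate if the Schwinger parameters are pinned along the long sides. The rectangles of \cite{BD,BDKKZ} are not of this kind, since there each side is attached to a single point.

\subsection{Inversion relations}
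Analyticity and the absence of zeros came from three properties of the open rows: they commute, they factor into multipliers without zeros, and they are unitary for imaginary spectral parameter. It would be natural to try the same argument on other noncompact solutions of the star--triangle relation. We have not treated the triangular and hexagonal lattices, which also appear in \cite{Zam}, nor the subexponential corrections to \eqref{main}.

\appendix

\section{Feynman rules}\label{app rules}
\subsection{Position space}
On $\R^D$ let $X=|x|^2$ and $P=-\Delta/4$. For $0<u<\lambda$,
\begin{equation}\label{riesz}
X^{-u}=\frac1{\Gamma(u)}\int_{\R}e^{us-e^s|x|^2}ds,\qquad
P^{-u}(x,y)=\frac{\pi^{-\lambda}}{\Gamma(u)}\int_{\R}e^{(\lambda-u)s-e^s|x-y|^2}ds .
\end{equation}
So $X^{-u}$ is an edge of weight $u$, and $P^{-u}$ is an edge of weight $\lambda-u$. Give all vertices of a graph but one the measure $\pi^{-\lambda}d^Dx$. The integral of $\exp(-\sum_{e=vw}e^{s_e}|x_v-x_w|^2)$ is then $\Phi(s)^{-\lambda}$, and this yields \eqref{matrixelement}.

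For $a_1,a_2,a_3\in(0,\lambda)$ with sum $2\lambda$, the star--triangle relation (see \cite{Zam,Isaev}) is
\begin{equation}\label{star}
\int\frac{d^Dx}{\pi^\lambda}\prod_{i=1}^3|x-x_i|^{-2a_i}=\prod_{i=1}^3\frac{\Gamma(\lambda-a_i)}{\Gamma(a_i)}|x_{i+1}-x_{i+2}|^{-2(\lambda-a_i)},
\end{equation}
with indices modulo $3$. We also use Malmst\'en's formula, valid for $\re z>0$:
\begin{equation}\label{malmsten}
\log\Gamma(z)=\int_0^\infty\left((z-1)e^{-t}+\frac{e^{-zt}-e^{-t}}{1-e^{-t}}\right)\frac{dt}t .
\end{equation}

\subsection{Mellin multipliers}
Let $Y$ be a spherical harmonic of degree $l$, extended to be homogeneous of degree zero. The formula for Fourier transforms of homogeneous functions \cite[Chapter IV]{SW} gives, for $0<\re u<\re\sigma<\lambda$,
\begin{equation}\label{homog}
P^{-u}\bigl(|x|^{-2\sigma}Y\bigr)=\frac{\Gamma(\sigma+\frac l2-u)\,\Gamma(\lambda-\sigma+\frac l2)}{\Gamma(\sigma+\frac l2)\,\Gamma(\lambda-\sigma+\frac l2+u)}\,|x|^{2u-2\sigma}Y .
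\end{equation}
The Mellin transform decomposes $L^2(\R^D)$ into the modes with $\sigma=\lambda/2+i\nu$, $\nu\in\R$. We label them by $\zeta=(\lambda+l)/2+i\nu$. Thus $\mathsf m(u)=X^{-u}P^{-u}$ is multiplication by
\begin{equation}\label{symbol}
q(u,\zeta)=\frac{\Gamma(\zeta-u)\Gamma(\bar\zeta)}{\Gamma(\zeta)\Gamma(\bar\zeta+u)},
\end{equation}
which has neither zeros nor poles for $|\re u|<\lambda/2$. We have $\mathsf m(x+it)=X^{-it}\mathsf m(x)P^{-it}$.

For real $x$, with $\psi=\Gamma'/\Gamma$,
\[
\log q(x,\zeta)=-\int_0^x\bigl(\psi(\zeta-y)+\psi(\bar\zeta+y)\bigr)dy .
\]
On each half plane $\re z\geq c>0$ the function $\re\psi$ is bounded below and $\psi'$ is bounded. The first fact gives, for $x_1<\lambda/2$,
\begin{equation}\label{qbound}
\|\mathsf m(u)\|\leq e^{C(x_1)\re u},\qquad0\leq\re u\leq x_1 .
\end{equation}
So $\mathsf m(u)$ is holomorphic on $\Omega$ and strongly continuous up to the imaginary axis, where it is unitary. Conjugation by $X^{it}$ or $P^{it}$ shifts $\nu$ by $\pm t$. Hence the second fact gives, for $Q\in\{X,P\}$ and $x(1+|t|)\leq\lambda/4$,
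\begin{equation}\label{shift}
Q^{-it}\mathsf m(x)Q^{it}=\mathsf m(x)\rho,\qquad\|\rho-1\|\leq Cx(1+|t|),
\end{equation}
with a multiplier $\rho$. For $Q=X$ we may cancel $X^{-x}$ and write this as $X^{-it}P^{-x}X^{it}=P^{-x}\rho$.

Finally let $0\leq\delta<u<\lambda/2$. By \eqref{homog} the operator $X^{-u}P^{-(u-\delta)}X^\delta$ is a convolution on $\R_{>0}\times S^{D-1}$ with a positive integrable kernel, and its symbol is $q(u,\zeta)/q(\delta,\zeta)$. Let $\mathsf c$ be the unitary with symbol $\overline{q(\delta,\zeta)}/q(\delta,\zeta)$. Multiplying by $\mathsf m(\delta)^*$ gives
\begin{equation}\label{block}
\mathsf m(u)\mathsf c=P^{-\delta}X^{-(u+\delta)}P^{-(u-\delta)}X^{\delta}.
\end{equation}

\section{Cutting into cells}\label{app cells}
Here we prove Proposition~\ref{prop free}. The positive constants $c,C$ depend only on the weights, and all graphs are taken sufficiently large.

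\subsection{Power counting}
A vertex \emph{straddles} the level $r$ if it meets both $E_r$ and $E\setminus E_r$. The set of levels it straddles has length $\osc_v$. The \emph{bulk} of a torus consists of all its vertices. The bulk of a strip consists of the columns $M^2\leq i\leq N-M^2$.

\begin{lem}\label{lem power}
We have
\begin{equation}\label{coercive}
U^\tr\geq c\Bigl(\max_e|s_e|+\sum_{v\text{ in the bulk}}\osc_v\Bigr).
\end{equation}
Further, let $\Sigma$ be a connected set of bulk vertices and $O$ a union of components of $\G-\Sigma$. For a torus, suppose that $O$ contains the neighbours of the deleted vertex. For a strip, suppose that $O$ contains all vertices outside the bulk and that $\Sigma$ meets a pinned path. Then $U_O\geq\lambda s_*$, where $s_*$ is the least $s_e$ among the edges meeting $\Sigma$.
\end{lem}
\begin{proof}
\emph{Tori.} Let $\gamma\neq\G$ be a connected subgraph with at least one edge. Then
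\begin{equation}\label{omega}
\omega(\gamma)=\sum_{v\in\gamma}\bigl(\lambda-\tfrac12a_\gamma(v)\bigr)-\lambda,
\end{equation}
where $a_\gamma(v)$ is the weight of $\gamma$ at $v$. We claim that $\omega(\gamma)\geq\min(a,\lambda-a)$. This is clear if $\gamma$ spans $\G$. Otherwise let $j$ horizontal and $j'$ vertical cycles of $C_m\square C_n$ contain vertices both inside and outside $\gamma$. Then $\omega(\gamma)\geq ja+j'(\lambda-a)-\lambda$. If one of $j,j'$ vanishes then the other is at least $\min(m,n)$. If $j=j'=1$ then $\gamma$ or its complement is a single vertex, which is excluded. The claim follows.

By \eqref{omega}, $\omega(\gamma)+\lambda$ is at least $c$ times the number of vertices of $\gamma$ which meet an edge outside $\gamma$. Given the claim, the same holds for $\omega(\gamma)$ itself with a smaller $c$. Now $g_V(r)$ is the sum of $\omega$ over the components of $(V,E_r)$, and integrating over $r$ gives \eqref{coercive}.

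A common shift of all $s_e$ leaves $U_O-\lambda s_*$ unchanged, so assume $s_*=0$. For $r>0$ all $d_v$ are nonnegative, and a component $\gamma\subseteq O$ contributes $\omega(\gamma)\geq0$ to $g_O(r)$. For $r<0$ we have $g_O(r)=\omega(E\setminus F)\geq0$, where $F$ consists of the edges meeting $O$ which are not in $E_r$. So $U_O\geq0$.

\emph{Strips.} The function $U^\tr$ is convex and positively homogeneous, and $e^{-U^\tr}$ is integrable because $Z<\infty$. So $U^\tr(s)>0$ for $s\neq0$. As the weights are rational, $U^\tr(\pm1_F)\geq c$ for every nonempty set $F$ of free edges. Now $g_V(r)=U^\tr(1_{E_r})$ for $r>0$, and $g_V(r)=U^\tr(-1_{E\setminus E_r})$ for $r<0$. This gives $U^\tr\geq c\max|s_e|$. Since $s_*\leq0$, the remaining assertions follow once we show, for $S=V$ and for $S=O$, that
\begin{equation}\label{gbound}
g_S(r)\geq c\,\#\{\text{bulk vertices of $S$ straddling }r\}.
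\end{equation}

If $v$ is not a side vertex then $d_v\geq0$, and $d_v\geq c$ if $v$ straddles $r$. The components counted by $n_S(r)$ contain no pinned edge, since for $r<0$ the component of the pinned paths is not counted. Consider a counted component $\gamma$ without side vertices. If it is a single vertex it contributes zero to \eqref{levels}. Otherwise it contributes $\sum_{v\in\gamma}d_v-\lambda=U^\tr(1_\gamma)\geq c$, and so, as before, at least $c$ times its number of straddling vertices. The side vertices and their components can lower the total by at most $CM$. Therefore
\[
g_S(r)\geq c\,\#\{\text{vertices of $S$ straddling }r\}-CM .
\]
This proves \eqref{gbound} if each of the $M^2-1$ columns to the left of the bulk contains a straddling vertex. The same applies to the $M^2-1$ columns between the bulk and column $N$.

In the remaining case each of these two ranges has a column without straddling vertices. A column is connected and meets the pinned paths, so all edges meeting these two columns lie on the same side of $r$ as $0$ does. Hence $g_S(r)$ splits into a left, a middle and a right part. The outer parts have the form $U^\tr(\pm1_F)$ and are nonnegative. The middle part has no side vertices. This proves \eqref{gbound}.
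\end{proof}

Consider the edges meeting a connected set $Y$ of bulk vertices. As coordinates for their parameters we may use one of the $s_e$, together with the differences along a tree which links edges meeting at a vertex of $Y$. This change of variables has Jacobian one, and the differences have $\ell^1$ norm at most $5\sum_{v\in Y}\osc_v$. A strip has $O(M^3)$ edges which do not meet the bulk. So \eqref{coercive} gives $\int e^{-U^\tr/2}\leq C^{|V|}$. Integrating over the unit cube gives $Z\geq C^{-|V|}$. Hence $|\log Z|\leq C|V|$, and at least half of $Z$ comes from the region
\begin{equation}\label{apriori}
\max_e|s_e|+\sum_{v\text{ in the bulk}}\osc_v\leq C|V|.
\end{equation}

\subsection{Cells}
Fix an odd integer $L\geq3$. A \emph{grid} consists of every $L$th line of the square lattice in each of the two directions. There are $L^2$ grids. A \emph{cell} $Q$ is the set of $(L-1)^2$ vertices inside a square of the grid. Its \emph{boundary edges} are the edges joining it to the grid.

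A checkerboard is invariant under the half turn about the midpoint of any edge. As $L$ is odd, this includes the half turns about the midpoints of the sides of the squares. These generate a group which permutes the cells simply transitively, and we use it to identify every cell with a standard one.

Let $b$ be a choice of parameters on the boundary edges of $Q$. Define
\[
z(b)=\log\int e^{-U_Q}\prod_{e\text{ inside }Q}ds_e .
\]
This is invariant under a common shift of $b$, and Lipschitz for the $\ell^1$ norm with constant $\lambda$. It is concave, because marginals of log-concave functions are log-concave \cite{Prekopa}.

For a boundary edge $e$, let $e^+$ be the next one around $Q$. Let $\bar e$ be the mirror image of $e$ within the same side. Put
\[
\kappa(b)=\sum_e\bigl(|b_e-b_{e^+}|+|b_e-b_{\bar e}|\bigr),\qquad f_L(\mathbf a)=L^{-2}\sup_b\bigl(z(b)-C_*\kappa(b)\bigr),
\]
where $C_*$ is a large constant depending only on $\lambda$. The function $f_L$ is invariant under rotation and reversal of $\mathbf a$, and taking $b=0$ shows $f_L\geq-C$. We will prove that
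\begin{equation}\label{twosided}
-\frac CL-o(1)\leq\frac{\log Z}{|V|}-\sum_j\theta_jf_L(\mathbf a_j)\leq\frac{C\log L}L+o(1).
\end{equation}
The proof of the lower bound shows in particular that $z$ is finite and $f_L\leq C$. Given \eqref{twosided}, choose a sequence $L\to\infty$ along which $f_L(\mathbf a)$ converges for each of the countably many rational checkerboards which occur. The limit $f$ satisfies Proposition~\ref{prop free}.

In a strip we draw the grid in the bulk. In a torus with deleted vertex $(0,0)$ we draw it in the rectangle $[2,m-2]\times[2,n-2]$, and we pin an edge away from this rectangle. Let $\Sigma$ be the largest connected component of the grid so drawn. A cell \emph{belongs} to a block if its square lies in the interior of the block and the sides of the square lie in $\Sigma$. These squares cover all but $o(|V|)$ vertices.

\subsection{The lower bound}
For each block choose some $b$, and use it on every cell belonging to the block. Give each edge on a side of such a cell the value of a nearest boundary edge. Give all remaining edges outside the cells the value zero.

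The two boundary edges at a vertex between adjacent cells carry values $b_e$ and $b_{\bar e}$. So the oscillations on the grid add up to at most $C\kappa(b)$ per cell, with $C$ absolute, apart from $o(|V|)$ vertices at which they are bounded in terms of $b$.

Let every free parameter specified so far vary in a unit interval around its value, and integrate over all values of the parameters inside the cells. If $a(v)=2\lambda$ then
\[
\lambda\log\sum_{e\ni v}e^{s_e}-\ell_v\leq\lambda(\log4+\osc_v).
\]
The first part of Lemma~\ref{lem cut} therefore gives
\[
\log Z\geq\sum_Q\bigl(z(b)-C_*\kappa(b)-CL\bigr)-o(|V|),
\]
if $C_*$ is large enough. Taking the supremum over the choices of $b$ proves the lower bound in \eqref{twosided}.

\subsection{The upper bound}
Let $s$ satisfy \eqref{apriori}. Averaging over the $L^2$ grids, we find one with
\begin{equation}\label{gridosc}
\sum_{v\in\Sigma}\osc_v\leq C|V|/L .
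\end{equation}
For $1\leq d\leq L$ keep, in each block, those cells which are more than $d$ steps away from every cell not belonging to that block. A side between a kept cell and a cell which is not kept is an \emph{outer side}. Different values of $d$ give different outer sides. So for some $d$,
\begin{equation}\label{outerosc}
\sum_{v\text{ on an outer side}}\osc_v\leq C|V|/L^2 .
\end{equation}
There are only $L^3$ choices of the grid and of $d$, so we may fix them.

Let $O$ consist of the vertices which lie neither in $\Sigma$ nor in a kept cell. Then $|O|=o(|V|)$. Each $v\in\Sigma$ either has $a(v)=2\lambda$ or meets a pinned edge, and in both cases
\[
\lambda\min_{e\ni v}s_e-\ell_v\geq-C\osc_v .
\]
Apply the second part of Lemma~\ref{lem cut}, with $v_*$ a vertex at which $s_*$ is attained. With Lemma~\ref{lem power} and \eqref{gridosc} we get
\[
U\geq\sum_{Q\text{ kept}}U_Q+U_O-\lambda s_*-C\sum_{v\in\Sigma}\osc_v\geq\sum_{Q\text{ kept}}U_Q-\frac{C|V|}L .
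\]
Fix the parameters of all edges meeting $\Sigma\cup O$, and integrate over all values of the others. The result is at most $\exp\bigl(\sum_Qz(b^Q)+C|V|/L\bigr)$, where $b^Q$ denotes the boundary values of $Q$.

Consider a block with checkerboard $\mathbf a$ and $J$ kept cells, and let $b$ be the average of their $b^Q$. By concavity,
\[
\sum_Qz(b^Q)\leq Jz(b)\leq JL^2f_L(\mathbf a)+C_*J\kappa(b).
\]
We claim that $J\kappa(b)\leq C|V|/L$. For the terms $|b_e-b_{e^+}|$ this follows from \eqref{gridosc}.

For the terms $|b_e-b_{\bar e}|$, fix a side of the standard cell. Pair each kept cell $Q$ with its neighbour $Q'$ across the corresponding side. That side corresponds to the same standard side in $Q'$, with its direction reversed. So $b^Q_e$ and $b^{Q'}_{\bar e}$ are parameters at a common vertex $v\in\Sigma$, while $b^Q_{\bar e}$ and $b^{Q'}_e$ are parameters at its mirror image $\bar v$. Hence
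\[
\bigl|(b^Q_e-b^Q_{\bar e})+(b^{Q'}_e-b^{Q'}_{\bar e})\bigr|\leq\osc_v+\osc_{\bar v},
\]
and the pairs contribute at most $C|V|/L$ by \eqref{gridosc}. If $Q'$ is not kept then the side is outer, and $\sum_e|b^Q_e-b^Q_{\bar e}|$ is at most $L$ times the sum of the oscillations along it. These cells contribute at most $C|V|/L$ by \eqref{outerosc}. This proves the claim.

It remains to integrate over the parameters which we fixed. There are at most $C|V|/L$ of them. The bulk vertices of $\Sigma\cup O$ form a connected set, so we can use the coordinates described after Lemma~\ref{lem power}. By \eqref{apriori} the differences lie in an $\ell^1$ ball of radius $C|V|$, which has volume at most $\exp(C|V|\log L/L)$. The other coordinates are bounded by $C|V|$. There is one of them for a torus and there are $O(M^3)$ for a strip, so they contribute a factor $e^{o(|V|)}$. Since $JL^2=(\theta_j+o(1))|V|$ in the $j$th block, the upper bound in \eqref{twosided} follows. \qed

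\end{document}
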